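\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\iid}{i.i.d.}

\title{A direct construction of entropy-efficient finitary codings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meyerovitch and Spinka proved that, over a nice amenable permutation group, a countable-valued finitary factor of an \iid\ process becomes finitarily isomorphic to an \iid\ process once a suitable process of arbitrarily small entropy is adjoined to it. When the entropy is finite, the latter \iid\ process can be finite-valued. We give a short, self-contained proof of the full theorem. The process is sampled from a supply of fair bits that barely exceeds the demand, and the sampling is inverted by recording the little that it wastes. The proof uses no isomorphism theorem, no Shannon--McMillan--Breiman theorem and no reduction to $\Z$-processes.
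\end{abstract}

\maketitle

\section{Introduction}

Van den Berg and Steif~\cite{BS} proved that the Ising model on $\Z^d$ is a finitary factor of an \iid\ process whenever its Gibbs measure is unique, and asked whether a finite alphabet suffices for the \iid\ process at the critical temperature. Meyerovitch and Spinka~\cite{MS} settled the question by showing that a finite alphabet always suffices, at almost no cost in entropy.

\begin{thm}[\cite{MS}]\label{thm:groups}
Fix a countably infinite amenable group $\Gamma$ and $\epsilon>0$. If a finite-valued $\Gamma$-process $X$ is a finitary factor of some \iid\ process, then it is a finitary factor of a finite-valued \iid\ process $Z$ with $h(Z)\le h(X)+\epsilon$.
\end{thm}

By an example of Gabor~\cite{Gabor}, such a process $X$ need not be finitarily isomorphic to an \iid\ process. The main theorem of~\cite{MS}, which contains Theorem~\ref{thm:groups}, says that it becomes so after a small enlargement. That theorem concerns \textbf{$(\V,\Gamma)$-processes}, that is, random configurations on a countably infinite set $\V$ whose law is invariant under a group $\Gamma$ of permutations of $\V$. The group is assumed to be nice and amenable (see Section~\ref{sec:nice}). Examples are a countable amenable group acting on itself, and the automorphism group of the lattice $\Z^d$.

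\begin{thm}[{\cite[Theorem~1.2]{MS}}]\label{thm:main}
Suppose that $\Gamma$ is a nice amenable group of permutations of $\V$, and that the countable-valued $(\V,\Gamma)$-process $X$ is a finitary factor of an \iid\ process. For every $\epsilon>0$ there are a countable-valued \iid\ process $Z$ and a process $X'$, defined jointly with $X$, such that $H(X'_v)\le\epsilon$ and $(X,X')$ is finitarily isomorphic to $Z$. If $h(X)<\infty$, then $Z$, of which $X$ is a finitary factor, can be chosen finite-valued and with $h(Z)\le h(X)+\epsilon$.
\end{thm}

The proof in~\cite{MS} is the only one we know of. It first establishes a relative finitary isomorphism theorem for finitely dependent $\Z$-processes, using the marriage lemma and the back-and-forth method of Keane and Smorodinsky~\cite{KS77,KS79} together with a relative Shannon--McMillan--Breiman theorem. This is extended to \iid\ processes with values in Polish spaces and to ``pro-dependent'' processes. The result is then carried from $\Z$ to $\V$ along a finitary order of type $\Z$, whose construction uses a further isomorphism theorem for \iid\ processes over nice groups.

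The proof given here needs none of these steps, because the statement leaves us free to choose both $Z$ and $X'$. We cut $\V$ into nested finite cells and sample $X$ one cell at a time from fair bits, which costs little more than $h(X)$ bits per site. We let $Z$ supply slightly more bits than this, and share them greedily within the cells. Since the supply exceeds the demand, some bit is never read, and this forces every cell to be served. Finally, we let $X'$ record the information in $Z$ that does not end up in $X$, chiefly the unread bits. This record is small, and it allows the whole procedure to be replayed. The only estimates are first-moment and entropy bounds.

The closest earlier argument is Spinka's coding of finitely dependent processes~\cite{Spinka}. From it we take the scheme of sampling on nested cells by the method of Knuth and Yao~\cite{KY}, with bits moved between sites; such transfers appear earlier in~\cite{BS,HHPR}. That argument produces a factor map and moves the bits along an order of type $\Z$. From~\cite{MS} we take the idea of revealing $X_v$ once a cell determines it, the ordering of sites by what they see, and the description of cells as fibres of composed maps. What we add is the inversion of the sampling, which replaces the isomorphism theory, along with the greedy sharing rule, the treatment of infinite entropy, and a direct construction of cells from an arbitrary \iid\ process. The last of these combines Broder's min-hash~\cite{Broder} with a random relabeling in the spirit of Ab\'ert and Weiss~\cite{AW}. No result of these papers is assumed. Beyond elementary probability and entropy, we use only Reiter's characterization of amenability.

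\subsection{Organization of the paper}
Sections~\ref{sec:defs} and~\ref{sec:nice} contain the definitions and the standard facts about nice groups. Section~\ref{sec:cells} constructs the cells. Section~\ref{sec:sampling} samples $X$ from an unlimited supply of bits and counts the bits used. Section~\ref{sec:proof} limits the supply and inverts the sampling, which proves Theorem~\ref{thm:main}. Section~\ref{sec:remarks} contains some remarks.

\section{Definitions and notation}\label{sec:defs}

We fix a site $o\in\V$. The group acts on configurations by $(gx)_v:=x_{g^{-1}v}$, and $x_F$ is the restriction of $x$ to $F\subset\V$. ``Process'' always means $(\V,\Gamma)$-process. Alphabets are Polish spaces, and countable alphabets are discrete. Logarithms are in base~$2$, and $|w|$ is the length of a word $w$.

\medskip\noindent\textbf{Finitary factors.}
A process $X$ is a \textbf{factor} of $Y$ if $X=\varphi(Y)$ for a measurable map $\varphi$ that almost surely commutes with each $g\in\Gamma$. Enumerate $\V$ as $v_0=o,v_1,\dots$ and put $\cF_k:=\sigma(Y_{v_0},\dots,Y_{v_k})$. A countable-valued factor $X$ is \textbf{finitary} if there is an almost surely finite stopping time $\tau$ such that, up to null sets,
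\begin{equation}\label{eq:finitary}
\{\tau\le k,\ X_o=a\}\in\cF_k\qquad\text{for all $k$ and $a$.}
\end{equation}
This notion, called stop-finitary in~\cite{MS}, is the one meant in Theorem~\ref{thm:main}. For countable-valued $Y$, it says that almost surely the values of $Y$ on some finite set determine $X_o$. We use the word in the same sense for any discrete function of $Y$. A \textbf{finitary isomorphism} is a finitary factor map with a finitary inverse.

\medskip\noindent\textbf{Entropy.}
We write $H$ for Shannon entropy. If $H(X_o)<\infty$, then
\[ h(X):=\inf\big\{H(X_F)/|F| : F\subset\V\text{ finite and non-empty}\big\}. \]
Otherwise, $h(X)$ is the supremum of this quantity over the factors of $X$ with finite single-site entropy. In both cases it is immediate that $h(f(X))\le h(X)$ for any finite-valued function $f$ applied site by site.

Among laws on $\{0,1,\dots\}$ with mean at most $t$, the geometric law of mean $t$ has the largest entropy, namely
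\[ \psi(t):=(1+t)\log(1+t)-t\log t. \]
Hence a random binary word of mean length at most $t$ has entropy at most $\psi(t)+t$. The function $\psi$ is increasing, with $\psi(0+)=0$ and $\psi(1)=2$.

\section{Nice permutation groups}\label{sec:nice}

Let $\Gamma_v$ be the stabilizer of $v$. The group $\Gamma$ is \textbf{nice} if:
\begin{enumerate}
\item It is transitive on $\V$.
\item $|\Gamma_uv|<\infty$ for all $u,v\in\V$.
\item It is unimodular, that is, $|\Gamma_uv|=|\Gamma_vu|$ for all $u,v\in\V$.
\item Almost surely, a non-trivial \iid\ process is fixed only by the identity.
\end{enumerate}
It is \textbf{amenable} if $\V$ carries a $\Gamma$-invariant mean.

Let $\overline\Gamma$ be the closure of $\Gamma$ under pointwise convergence. By~(2), it is a locally compact group in which the sets $\{g:gu=v\}$ are compact. It has the same orbits as $\Gamma$ on finite tuples, so it has the same processes and satisfies (1)--(3). If $\Gamma$ is amenable, then $\overline\Gamma$ is amenable as a locally compact group. Indeed, averaging a bounded left uniformly continuous function over the cosets $g\overline\Gamma_o$ and applying the mean gives a mean that is invariant under $\Gamma$, and by continuity under $\overline\Gamma$. As in~\cite[Section~5]{MS}, condition~(4) is taken to hold for $\overline\Gamma$ (see Section~\ref{sec:closure}). From now on, $\Gamma$ is closed, nice and amenable.

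We use three standard facts. The first is the \textbf{mass-transport principle} (see~\cite{BLPS}): if $f(u,v)\ge0$ is random and $\E f(gu,gv)=\E f(u,v)$ for all $g\in\Gamma$, then
\[ \E\sum_v f(o,v)=\E\sum_v f(v,o). \]
This follows from~(3), as the orbit of a pair $(u,v)$ contributes $|\Gamma_uv|$ terms on the left and $|\Gamma_vu|$ terms on the right. The second is that \iid\ processes are ergodic. This holds because, by~(1) and~(2), every finite set is disjoint from one of its translates.

The third is a F{\o}lner property. For a finite $\Gamma_o$-invariant set $A\subset\V$, put $A(v):=gA$, where $g$ is any element with $go=v$. By mass transport, every site lies in $A(v)$ for exactly $|A|$ sites $v$.

\begin{lemma}\label{lem:folner}
For every finite $F\ni o$ and $\eta>0$, there is a finite non-empty $\Gamma_o$-invariant set $A$ such that $|\bigcap_{u\in F}A(u)|\ge(1-\eta)|\bigcup_{u\in F}A(u)|$.
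\end{lemma}

\begin{proof}
Reiter's property~\cite[Theorem~G.3.1]{BHV} states that for any compact subset $Q$ of an amenable locally compact group and any $\theta>0$, some probability density on the group is within $\theta$ in $L^1$ of each of its left translates by $Q$. Take $Q:=\{g:go\in F\}$ and $\theta:=\eta/(2|F|)$. Push the density forward to $\V$ by $g\mapsto go$, and average the result over $\Gamma_o$. Since $\Gamma_o\subset Q=Q\Gamma_o$, we obtain a $\Gamma_o$-invariant probability vector $\nu$ with $\|g\nu-\nu\|_1\le2\theta$ for $g\in Q$. Its level sets $A_t:=\{\nu>t\}$ satisfy
\[ \int_0^\infty\sum_{u\in F}|A_t(u)\triangle A_t|\,dt\le\eta=\eta\int_0^\infty|A_t|\,dt. \]
So some non-empty $A=A_t$ has $\sum_{u\in F}|A(u)\triangle A|\le\eta|A|$. This sum bounds the number of sites that lie in the union but not in the intersection.
\end{proof}

\section{Finitary cell process}\label{sec:cells}

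\begin{prop}\label{prop:cells}
Let $W$ be a non-trivial countable-valued \iid\ process. For each $n\ge1$, let $F_n\ni o$ be finite and let $\delta_n>0$. Then there are a total order $\prec$ on $\V$ and successively coarser partitions $\Pi_1,\Pi_2,\dots$ of $\V$, all equivariant functions of $W$, such that the class $C_n(v)$ of $v$ in $\Pi_n$ satisfies:
\begin{enumerate}[\upshape(i)]
\item $|C_n(v)|$ is bounded by a constant depending only on $n$.
\item $C_n(v)$ and its ordering by $\prec$ are finitary functions of $W$.
\item $\Pr(F_n\not\subset C_n(o))\le\delta_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Replacing $W$ by the indicator of one of its values, we assume that it is $\{0,1\}$-valued.

\smallskip\noindent\textbf{The order.}
Let $B_1\subset B_2\subset\cdots$ be finite $\Gamma_o$-invariant sets exhausting $\V$. The \textbf{$r$-view} from $v$ is the set $\{(gW)_{B_r}:gv=o\}$. It has finitely many possible values, and it is an equivariant function of $W_{B_r(v)}$.

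Almost surely, distinct sites have distinct $r$-views for all large $r$. Indeed, suppose that the views from $u$ and $v$ agree for infinitely many $r$, and fix $f\in\Gamma$ with $fu=o$. For each such $r$ there is $g_r$ with $g_rv=o$ and $g_rW=fW$ on $B_r$. By compactness, there is $g$ with $gv=o$ and $gW=fW$. Then $f^{-1}g$ fixes $W$ and sends $v$ to $u$, so $u=v$ by~(4).

Order the possible $r$-views arbitrarily for each $r$, and let $\prec$ compare two sites at the first $r$ at which their views differ. Each comparison is finitary.

\smallskip\noindent\textbf{One partition.}
Given a finite $F\ni o$ and $\eta>0$, we construct an equivariant random map $\rho\colon\V\to\V$ that is constant on $F$ with probability at least $1-2\eta$. Take $A$ from Lemma~\ref{lem:folner} and put $S:=\bigcup_{u\in F}A(u)$. Take $r$ so large that, with probability at least $1-\eta$, the sites of $S$ have distinct $r$-views. Given a ranking of the possible $r$-views, let $\rho(v)$ be the site of $A(v)$ whose view has the lowest rank if this site is unique, and let $\rho(v):=v$ otherwise.

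Suppose that the ranking is uniformly random and independent of $W$. When the views in $S$ are distinct, the lowest-ranked site of $S$ is uniform in $S$. With probability at least $1-\eta$ it lies in every $A(u)$, $u\in F$, and then $\rho$ is constant on $F$. Hence some deterministic ranking makes $\rho$ constant on $F$ with probability at least $1-2\eta$, and we fix such a ranking.

Note that $\rho(v)$ depends on $W$ only in a deterministic finite set, that $\rho(v)\in A(v)\cup\{v\}$, and that each fibre $\rho^{-1}(v)$ lies in a deterministic set of at most $|A|+1$ sites.

\smallskip\noindent\textbf{Nested partitions.}
Let $\pi_0$ be the identity map. Given $\pi_{n-1}$, choose a deterministic finite set containing $o$ and all possible values of $\pi_{n-1}$ on $F_n$. Let $\rho_n$ be a map as above that is constant on this set with probability at least $1-\delta_n$. Put $\pi_n:=\rho_n\circ\pi_{n-1}$, and let $\Pi_n$ be the partition into fibres of $\pi_n$. This gives~(iii), and (i) and~(ii) follow from the properties of $\rho$ just noted.
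\end{proof}

The classes of $\Pi_n$ are the \textbf{$n$-cells}, and $n$ is their \textbf{level}. Cells of different levels count as different even if they consist of the same sites. The \textbf{subcells} of a cell are the cells of lower level contained in it, and its \textbf{leader} is its $\prec$-least site. The \textbf{shape} of a cell consists of its sites, its subcells and the order on it. The shape of $C_n(v)$ is a finitary function of $W$. By mass transport, any non-negative process $f$ that is jointly invariant with $W$ satisfies
\begin{equation}\label{eq:average}
\E f_o=\E\bigg[\frac1{|C_n(o)|}\sum_{v\in C_n(o)}f_v\bigg].
\end{equation}

\section{Sampling from fair bits}\label{sec:sampling}

Let $X$ be as in Theorem~\ref{thm:main}, with values in $\{1,2,\dots\}$, and let $Y$ be an \iid\ process of which it is a finitary factor. Fix $\delta\in(0,1)$ such that
\begin{equation}\label{eq:delta}
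4\psi(2\delta)+4\delta\le\epsilon.
\end{equation}
Let $W$ be an \iid\ process, independent of $Y$, with $\E W_o=\delta$. We take $W_o$ to be $\{0,1\}$-valued if $h(X)<\infty$, and geometric on $\{0,1,\dots\}$ if $h(X)=\infty$.

\subsection{The Knuth--Yao code}
We need to know that the output of the sampler of~\cite{KY} nearly determines its input, so we include the proof.

\begin{lemma}\label{lem:KY}
To each finitely supported distribution $p$ one can assign a prefix-free family of binary \textbf{codewords} $w_p(x,k)$, labeled by certain pairs with $p(x)>0$ and $k\in\{0,1,\dots\}$, with the following property. A sequence of independent fair bits almost surely begins with a codeword $w_p(\xi,\kappa)$, and
\[ \xi\sim p,\qquad \E\kappa\le1,\qquad \E|w_p(\xi,\kappa)|\le H(p)+2. \]
\end{lemma}

\begin{proof}
Expand $p(x)=\sum_k2^{-\ell(x,k)}$ in binary, with $0\le\ell(x,0)<\ell(x,1)<\cdots$. Tile $[0,1)$ from left to right by intervals of the lengths $2^{-\ell(x,k)}$, taken in non-increasing order. These intervals are dyadic, so they correspond to prefix-free words $w_p(x,k)$ of lengths $\ell(x,k)$. (A point mass gets the empty word.) The pair $(\xi,\kappa)$ equals $(x,k)$ with probability $2^{-\ell(x,k)}$, so $\xi\sim p$. Each term of a binary expansion is at least the sum of all later terms. Hence $\Pr(\kappa>k)\le\frac12\Pr(\kappa\ge k)$, and $\E\kappa\le1$. Finally, $\E\ell(\xi,\kappa)=H(\xi,\kappa)\le H(p)+\psi(1)$.
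\end{proof}

\subsection{Partial processes}
For a finite set $C$ and $v\in C$, define
\[ X^C_v:=\begin{cases} a&\text{if }a\le|C|\text{ and }\Pr(X_v=a\mid Y_C)=1,\\ \star&\text{if there is no such }a.\end{cases} \]
Thus $X^C$ is a finite-valued function of $Y_C$, and the joint law of all the $X^C$ is $\Gamma$-invariant. Almost surely, if $X^C_v\ne\star$, then $X^{C'}_v=X_v$ for every finite $C'\supset C$. By~\eqref{eq:finitary}, for $C=\{v_0,\dots,v_k\}$ we have $X^C_o\neq\star$ almost surely on the event $\{\tau\le k,\ X_o\le k\}$, whose probability tends to~$1$.

Put $\delta_n:=2^{-n-1}\delta$. Choose finite sets $F_n\ni o$ increasing to $\V$ with $\Pr(X^{F_n}_o=\star)\le\delta_n$ and $|F_n|\ge1/\delta_n$, and apply Proposition~\ref{prop:cells} to $W$. Almost surely, $C_n(o)$ increases to $\V$. Define
\[ X^n_v:=X^{C_n(v)}_v\qquad\text{and}\qquad L_v:=\#\{n\ge1:X^n_v=\star\}, \]
so that
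\begin{equation}\label{eq:reveal}
X^n_v=\star\ \text{ for }n\le L_v\qquad\text{and}\qquad X^n_v=X_v\ \text{ for }n>L_v.
\end{equation}
Let $q_n$ be the probability that $o$ is the leader of $C_n(o)$. By~\eqref{eq:average}, $q_n=\E[1/|C_n(o)|]$. By~(iii), both $q_n$ and $\Pr(X^n_o=\star)$ are at most $2\delta_n$. Therefore
\begin{equation}\label{eq:small}
\E L_o\le\delta\qquad\text{and}\qquad\sum_nq_n\le\delta.
\end{equation}

The \textbf{content} of an $n$-cell $C$ is the list $\xi_C$ of the values $X^n_v$, $v\in C$, in the order $\prec$. Let $p_C$ be its conditional law given $W$ and the contents of the subcells of $C$. As $Y$ is independent of $W$, this law is a $\Gamma$-invariant function of the shape of $C$ and the contents of its subcells. Given $W$, the contents of $C$ and of its subcells are functions of $Y_C$, and different $n$-cells use disjoint parts of $Y$. Consequently,
\begin{equation}\label{eq:indep}
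\text{given $W,X^1,\dots,X^{n-1}$, the contents of the $n$-cells are independent, with laws $p_C$.}
\end{equation}

We can therefore generate $(W,X^1,X^2,\dots)$, and with it $X$ and $L$, without $Y$. Given $W$, provide each cell with its own infinite sequence of independent fair bits. Going up through the levels, let $C$ read its bits until they form a codeword
\[ w_C=w_{p_C}(\xi_C,\kappa_C). \]
This defines its content $\xi_C$ and its \textbf{index} $\kappa_C$. By~\eqref{eq:indep}, the contents have the correct joint law. We call this the \textbf{private sampling}.

\subsection{The demand for bits}
The \textbf{demand} of level $n$ is the mean number of bits per site that the $n$-cells read:
\[ d_n:=\E\big[\,|w_{C_n(o)}|\,/\,|C_n(o)|\,\big]. \]

\begin{lemma}\label{lem:demand}
Each $d_n$ is finite, and $\sum_nd_n\le h(X)+\psi(\delta)+2\delta$.
\end{lemma}

\begin{proof}
Fix $n$ and put $\cG:=\sigma(W,X^1,\dots,X^{n-1})$. Under the conditional law given $\cG$, let $\eta_v$ be the entropy of $X^n_v$ conditioned on $(X^n_u:u\in C_n(v),\,u\prec v)$. Put $e_n:=\E\eta_o$, which is finite because $X^n$ is finite-valued. The chain rule gives $H(p_C)=\sum_{v\in C}\eta_v$ for each $n$-cell $C$. By Lemma~\ref{lem:KY} and~\eqref{eq:average},
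\[ d_n\le e_n+2q_n. \]
Now let $F$ be finite and non-empty. Under the same conditional law, expand the entropy of $X^n_F$ by the chain rule in the order $\prec$. The cells are independent and conditioning reduces entropy, so the term of $v$ is at least $\eta_v$. Taking expectations,
\[ |F|\,e_n\le H(X^n_F\mid\cG)\le H(X^n_F\mid X^1_F,\dots,X^{n-1}_F). \]
Let $M$ bound the size of the $N$-cells. By~\eqref{eq:reveal}, the values $X^1_v,\dots,X^N_v$ are determined by $L_v$ and $\min(X_v,M)$. Summing over $n\le N$ thus gives
\[ |F|\sum_{n\le N}e_n\le H(X^1_F,\dots,X^N_F)\le H(\min(X,M)_F)+|F|\,H(L_o). \]
Dividing by $|F|$ and taking the infimum over $F$, we get $\sum_{n\le N}e_n\le h(X)+H(L_o)$. The lemma follows from~\eqref{eq:small}.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The \iid\ process}
We give each cell a \textbf{color}. If $h(X)<\infty$, all cells have color~$1$, and on a first reading colors can be ignored. If $h(X)=\infty$, the $n$-cells have color $n$. For each color $j$, let $D_j$ be the sum of the demands of the levels of color $j$, and put $a_j:=\Pr(W_o=j)$. In both cases $a_j>0$, and $D_j<\infty$ by Lemma~\ref{lem:demand}. Put $m_0:=0$ and $m_j:=\lfloor D_j/a_j\rfloor+1$, so that
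\begin{equation}\label{eq:surplus}
0<a_jm_j-D_j\le a_j.
\end{equation}
Give each site $v$ a row of $m_{W_v}$ \textbf{slots} of color $W_v$, and fill the slots with independent fair bits. Let $Z_v$ consist of $W_v$ and the bits at $v$. Then $Z$ is a countable-valued \iid\ process. If $h(X)<\infty$, then $Z$ is finite-valued, and by~\eqref{eq:surplus}, Lemma~\ref{lem:demand} and~\eqref{eq:delta},
\begin{equation}\label{eq:hZ}
h(Z)=H(W_o)+a_1m_1\le\psi(\delta)+D_1+\delta\le h(X)+\epsilon.
\end{equation}

\subsection{Sharing the bits}
Each cell has a \textbf{tape}, which is a binary word and is initially empty. By recursion on the level, call a cell $C$ \textbf{finished} if all its subcells are finished and its tape is a codeword $w_{p_C}(x,k)$, where $p_C$ is computed from the contents of the subcells. Its content is then $x$ and its index is $k$. A cell is \textbf{active} if all its subcells are finished but it is not.

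Order the cells by level and then by leader, and the slots by site and then by position. In \textbf{round} $n=1,2,\dots$, every $n$-cell $C$ repeats the following step for as long as it can.
\begin{quote}
Take the lexicographically first pair $(C',s)$ in which $C'$ is an active cell, equal to $C$ or to a subcell of $C$, and $s$ is an unread slot in $C$ of the same color as $C'$. Append the bit in $s$ to the tape of $C'$, and mark $s$ as read.
\end{quote}
Each cell makes finitely many steps, since it contains finitely many slots. The \textbf{history} lists the pair chosen and the bit appended at every step. It is an equivariant function of $Z$. The history of the first $n$ rounds inside an $n$-cell $C$ is determined by $Z_C$ and the shape of $C$, so it is finitary.

\begin{lemma}\label{lem:sharing}
Almost surely, every cell is eventually finished. Jointly with $W$, the final tapes have the law of the words $w_C$ of the private sampling. For each color $j$, the expected number of slots of color $j$ at $o$ that are never read is $a_jm_j-D_j$.
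\end{lemma}

\begin{proof}
Consider a modified procedure, in which $s$ is still marked as read but the bit appended is the next private bit of $C'$. We claim that, given $W$, the two histories have the same law. Indeed, the first $n$ rounds inside $C_n(o)$ can be carried out as one finite sequence of steps. In both procedures, each pair $(C',s)$ is the same function of the earlier steps, and the appended bit is fair and independent of the earlier steps. The claim follows since $C_n(o)$ increases to $\V$.

In the modified procedure, by induction on the level, the tape of $C$ is always a prefix of $w_C$, and it equals $w_C$ once $C$ is finished. So in either procedure, the eventual length $\ell_C$ of the tape of $C$ satisfies $\E[\ell_{C_n(o)}/|C_n(o)|]\le d_n$.

Return to the original procedure. Let each slot of color $j$ that is read send a unit of mass, spread evenly over the cell that receives its bit. By mass transport, the expected number of such slots at $o$ is
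\begin{equation}\label{eq:read}
\sum_{n\text{ of color }j}\E\big[\ell_{C_n(o)}/|C_n(o)|\big]\le D_j<a_jm_j.
\end{equation}
The right-hand side is the expected number of all slots of color $j$ at $o$. So with positive probability some slot of color $j$ is never read. By the ergodicity of $Z$, almost surely this is the case for every color.

Suppose that some cell is never finished, and let $C'$ be such a cell of lowest level. Then $C'$ is active from some round on. For large $n$, the $n$-cell containing $C'$ also contains a slot of the same color as $C'$ that is never read. That $n$-cell could then not have ended round $n$, which is a contradiction.

Thus almost surely every cell is finished, in the original procedure and hence also in the modified one. In the latter the final tapes are then the words $w_C$. This proves the second assertion. It also gives equality in the first inequality of~\eqref{eq:read}, which proves the third.
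\end{proof}

From now on, $w_C$, $\xi_C$ and $\kappa_C$ denote the final tape, content and index of $C$, and $X$ and $L$ denote the processes obtained from the contents through~\eqref{eq:reveal}. These are equivariant functions of $Z$, and by Lemma~\ref{lem:sharing} they have the same joint law as before.

\subsection{Inverting the coding}
We record the indices and the unread bits. A finite observation need not certify that a slot is never read, so we set deadlines. By Lemma~\ref{lem:sharing}, \eqref{eq:surplus} and dominated convergence, each color $j$ has a deterministic $r_j$ such that the expected number of slots of color $j$ at $o$ that are unread after round $r_j$ is at most $2a_j$. Put $r_0:=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U_v$ be the word formed by the bits at $v$ that are unread after round $r_{W_v}$. Let $K_v$ be the concatenation, in order of level, of the words $1^{\kappa_C}0$ over the cells $C$ whose leader is $v$. There are finitely many such cells by~\eqref{eq:small}. Define
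\[ X'_v:=(W_v,L_v,K_v,U_v). \]

\smallskip\noindent\textbf{The entropy of $X'$.}
We have $\E W_o=\delta$ and $\E L_o\le\delta$. Since $\E[\kappa_C\mid W]\le1$ by Lemma~\ref{lem:KY}, we have $\E|K_o|\le2\sum_nq_n\le2\delta$. Also, $\E|U_o|\le2\sum_{j\ge1}a_j\le2\delta$. Hence
\[ H(X'_o)\le2\psi(\delta)+2\big(\psi(2\delta)+2\delta\big)\le\epsilon. \]

\smallskip\noindent\textbf{From $Z$ to $(X,X')$.}
Almost surely, $v$ lies in a cell $C$ whose content at $v$ is not $\star$ and whose leader is not $v$. No larger cell containing $v$ has leader $v$ either. Take $n$, at least $r_{W_v}$ and at least the level of $C$, such that $C$ is finished by the end of round $n$. The shape of $C_n(v)$, the values of $Z$ on it and the history of the first $n$ rounds inside it exhibit these facts and determine $X_v$ and $X'_v$. So $(X,X')$ is a finitary factor of $Z$.

\smallskip\noindent\textbf{From $(X,X')$ to $Z$.}
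Put $n:=r_{W_v}$ and $C:=C_n(v)$. Finitely many values of $W$, which is part of $X'$, determine the shape of $C$ and the slots in it. By~\eqref{eq:reveal}, $X_C$ and $L_C$ determine the content of $C$ and of each of its subcells, and therefore the law $p_{C'}$ for each of these cells $C'$. Their indices can be read from $K_C$. So we know their final tapes $w_{C'}=w_{p_{C'}}(\xi_{C'},\kappa_{C'})$.

Now replay the first $n$ rounds inside $C$. At each step, the earlier steps determine the pair $(C',s)$, and the bit in $s$ must be the next letter of $w_{C'}$. This tells us which slots at $v$ are read in these rounds, and which bits they hold. The other bits at $v$ are listed in $U_v$. We have recovered $Z_v$ from finitely many values of $(X,X')$.

\smallskip
The finitary factor map $Z\mapsto(X,X')$ thus has a finitary inverse, which is automatically equivariant. Together with~\eqref{eq:hZ}, this proves the theorem.
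\end{proof}

\section{Further remarks and open problems}\label{sec:remarks}

\subsection{Aperiodicity and the closure}\label{sec:closure}
In~\cite[Section~5]{MS}, condition~(4) for $\Gamma$ and for $\overline\Gamma$ are treated as interchangeable, and it is the latter that is used. For closed groups, such as the two examples in the introduction, there is no difference. In general, Theorem~\ref{thm:main} requires the condition on $\overline\Gamma$, as the following variant of an example from~\cite{MS} shows.

Let $\V=\Z\times\{\pm1\}$, and let $\Gamma$ consist of the maps $(n,i)\mapsto(n+k,s_ni)$ with $k\in\Z$ and $s\in\{\pm1\}^\Z$ periodic. This group is amenable and satisfies (1)--(3). It satisfies~(4) because it is countable and each element other than the identity moves infinitely many sites. Let $Y$ be \iid\ uniform on $[0,1]$, and let $X_{(n,i)}$ be the indicator of $Y_{(n,i)}>Y_{(n,-i)}$. The transposition of $(0,1)$ and $(0,-1)$ lies in $\overline\Gamma$, so it almost surely commutes with any factor map. It fixes any countable-valued \iid\ process with positive probability, but almost surely does not fix $X$. Hence $X$ is not a factor of such a process.

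\subsection{What the proof does not give}
The strict surplus in~\eqref{eq:surplus} is what guarantees that every cell is served. The argument therefore does not reprove the isomorphism theorems of~\cite{MS} for processes of equal entropy. Nor does it decide the question, raised there, of whether Theorem~\ref{thm:groups} holds with $\epsilon=0$. Since ergodicity is used only qualitatively, the questions of~\cite{MS} about the tail of the coding radius are also left untouched.

\begin{thebibliography}{99}

\bibitem{AW} M.~Ab\'ert and B.~Weiss, \emph{Bernoulli actions are weakly contained in any free action}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 323--333.

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. \textbf{9} (1999), 29--66.

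\bibitem{BS} J.~van den Berg and J.~E. Steif, \emph{On the existence and nonexistence of finitary codings for a class of random fields}, Ann. Probab. \textbf{27} (1999), 1501--1522.

\bibitem{Broder} A.~Z. Broder, \emph{On the resemblance and containment of documents}, Compression and Complexity of Sequences, IEEE, 1997, 21--29.

\bibitem{Gabor} U.~Gabor, \emph{On the failure of Ornstein theory in the finitary category}, arXiv preprint, 2019.

\bibitem{HHPR} N.~Harvey, A.~E. Holroyd, Y.~Peres and D.~Romik, \emph{Universal finitary codes with exponential tails}, Proc. Lond. Math. Soc. \textbf{94} (2007), 475--496.

\bibitem{KS77} M.~Keane and M.~Smorodinsky, \emph{A class of finitary codes}, Israel J. Math. \textbf{26} (1977), 352--371.

\bibitem{KS79} M.~Keane and M.~Smorodinsky, \emph{Bernoulli schemes of the same entropy are finitarily isomorphic}, Ann. of Math. \textbf{109} (1979), 397--406.

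\bibitem{KY} D.~E. Knuth and A.~C. Yao, \emph{The complexity of nonuniform random number generation}, Algorithms and Complexity, Academic Press, 1976, 357--428.

\bibitem{MS} T.~Meyerovitch and Y.~Spinka, \emph{Entropy-efficient finitary codings}, J. Mod. Dyn. \textbf{20} (2024), 1--49. Numbering follows arXiv:2201.06542.

\bibitem{Spinka} Y.~Spinka, \emph{Finitely dependent processes are finitary}, Ann. Probab. \textbf{48} (2020), 2088--2117.

\end{thebibliography}

\end{document}
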